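\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\CSp}{C-Spec}
\DeclareMathOperator{\Ass}{Ass}

\begin{document}

\title[Decomposition of the central seminormalization]{A short proof of the
decomposition theorem for the central seminormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monnier proved that the central seminormalization of a real noetherian domain
$A$ in a finite extension $B$ is reached by a birational gluing and finitely
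many elementary central gluings. We give a short proof starting from the
definitions. It uses no conductor and no noetherian induction: the gluings are
read off from the minimal primes of one radical ideal in a tensor product. We
also determine which gluings are necessary.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the structure of seminormal extensions in real algebra.
Seminormality goes back to the work of Andreotti and Norguet \cite{AN} on
analytic spaces and of Andreotti and Bombieri \cite{AB} on schemes. In the form
due to Traverso \cite{T}, the seminormalization of a ring $A$ in an integral
extension $B$ is cut out of $B$ by one condition for each prime $\p$ of $A$: an
element must take a single value, belonging to the residue field $k(\p)$, at
the primes of $B$ over $\p$. Imposing this condition is called gluing over
$\p$. Traverso showed that finitely many gluings suffice for a finite extension
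of noetherian rings \cite[Thm.~2.1]{T}. The later history is told in \cite{V}.

In real algebra one glues only the central primes. The resulting central
seminormalization was defined by Fichou, Monnier and Quarez \cite{FMQ} when $B$
is the normalization of $A$, and by Monnier \cite{Mo} for any extension of
domains. The main result of \cite{Mo} is the analogue of Traverso's theorem. If
$A$ is real and noetherian and $B$ is finite over $A$, then one passes from $B$
to the central seminormalization by intersecting with the fraction field of $A$
and then gluing successively over finitely many central primes of $A$
\cite[Thms.~6.23 and 6.25]{Mo}.

The proof in \cite{Mo}, which is the only one we know of, finds these primes
one at a time. It develops a theory of central radicals, shows that the
conductor of a centrally seminormal birational extension is central, glues over
a minimal prime of the conductor, and checks by localization that the conductor
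has grown. Noetherian induction then settles the case where $A$ is centrally
seminormal in $B$, and a change of base ring gives the general case.

We avoid these steps by finding all the primes at once. For $b\in B$, the
gluing conditions say that $b\otimes1-1\otimes b$ belongs to certain primes of
the noetherian ring $B\otimes_AB$. The intersection of these primes has
finitely many minimal primes. They belong to the same family, because an
intersection of central ideals is central. Hence finitely many gluing
conditions imply all the others. The use of $b\otimes1-1\otimes b$ is borrowed
from Manaresi \cite{Ma}, who proved that the weak normalization consists of the
$b$ for which this element is nilpotent; see also \cite{BFMQ}. What we add is
the restriction to a family of primes adapted to centrality, and the
observation that the minimal members of this family give the decomposition.

Section~2 recalls central ideals. It includes a direct proof of their
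lying-over property, so that we depend only on textbook commutative algebra and
Galois theory. In Section~3 we write the central seminormalization as the
intersection of all the elementary central gluings. The statements of these two
sections are known from \cite{FMQ,Mo}. Section~4 contains the new argument and
the decomposition theorem (Theorem~\ref{main}). As a complement, we show there
that the primes over which one has to glue are the associated primes of an
explicit module, and that they can be taken in any order.

\section{Central ideals and lying-over}

As in \cite{Mo}, rings are commutative $\mathbb Q$-algebras. We write $\K(A)$
for the fraction field of a domain $A$ and $\sum\K(A)^2$ for the set of sums of
squares in $\K(A)$. The domain $A$ is \emph{real} if $-1\notin\sum\K(A)^2$. An
extension of domains $A\subset B$ is \emph{finite} if $B$ is a finitely
generated $A$-module, and \emph{birational} if $\K(A)=\K(B)$. The image of an
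element $b$ in the residue field $k(\q)$ of a prime $\q$ is written $b(\q)$.

\begin{defn}
An ideal $I$ of a domain $A$ is \emph{central} if, for $a\in A$ and
$t\in\sum\K(A)^2$,
$$a^2+t\in I\ \Longrightarrow\ a\in I.$$
The central primes of $A$ form the set $\CSp A$.
\end{defn}

\begin{rem}\label{basic}
Three facts follow at once from the definition.
\begin{enumerate}
\item[1)] Any intersection of central ideals is central.
\item[2)] If $A\subset B$ are domains and $I$ is central in $B$, then $I\cap A$
is central in $A$.
\item[3)] If $A$ is real then $(0)$ is central, since $a^2+t=0$ with $a\neq0$
would give $-1=t/a^2$. If $A$ is not real then $\CSp A=\emptyset$, since
$1^2+(-1)$ lies in every ideal.
\end{enumerate}
\end{rem}

The next statement is contained in \cite[Prop.~2.8]{FMQ} and
\cite[Prop.~4.3]{Mo}. We derive it from Lagrange's identity
$n\sum_{i=1}^nz_i^2=(\sum_{i=1}^nz_i)^2+\sum_{i<j}(z_i-z_j)^2$.

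\begin{prop}\label{lo}
If $A\subset B$ is a finite birational extension of domains, then the map
$\CSp B\to\CSp A$ is onto.
\end{prop}

\begin{proof}
Let $\p\in\CSp A$ and $T=\sum\K(A)^2=\sum\K(B)^2$. The set $1+T$ is closed
under products, and it does not contain $0$ because $A$ is real by
Remark~\ref{basic}.

Suppose that some $x\in1+T$ lies in $\p B_\p$. The determinant trick
\cite[Prop.~2.4]{AM}, applied to multiplication by $x$ on the finite
$A_\p$-module $B_\p$, gives a monic equation for $x$ whose other coefficients
lie in $\p A_\p$. After clearing denominators it reads
$$sx^n+a_1x^{n-1}+\dots+a_n=0,\qquad s\in A\setminus\p,\quad a_i\in\p.$$
The elements $z_i=a_i/x^i$ have sum $-s$, so
$$n\sum_ia_i^2=s^2+\sum_{i<j}(z_i-z_j)^2+n\sum_iz_i^2\,(x^{2i}-1).$$
The left side is in $\p$. The right side is in $s^2+T$, since $x^{2i}\in1+T$.
As $s\notin\p$, this contradicts the centrality of $\p$.

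Thus $\p B_\p$ misses the multiplicative set $B_\p\cap(1+T)$, and is therefore
contained in a prime $\m$ of $B_\p$ that also misses it. This prime lies over
$\p A_\p$, so it is maximal by integrality \cite[Cor.~5.8]{AM}, and
$\q=\m\cap B$ lies over $\p$. Suppose that $b^2+t\in\q$ with
$b\in B\setminus\q$ and $t\in T$. Choose $u\in B_\p$ with $1-ub\in\m$. Then
$$1+u^2t=u^2(b^2+t)+(1-u^2b^2)\in\m,$$
contrary to the choice of $\m$. Hence $\q$ is central.
\end{proof}

\section{Central gluings and central seminormalization}

From now on, $A\subset B$ is a finite extension of domains and $A$ is
noetherian. Every intermediate ring is then finite over $A$. The definitions of
this section are those of \cite{Mo}.

\subsection{Elementary central gluings}

\begin{defn}
Let $C$ be a ring between $A$ and $B$, and let $\p\in\CSp A$. The
\emph{elementary central gluing} of $C$ over $\p$ is the ring $G_\p(C)$ of
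those $c\in C$ for which there is $\lambda\in k(\p)$ such that
$$c(\q)=\lambda\quad\text{for every $\q\in\CSp C$ lying over $\p$}.$$
The \emph{birational gluing} of $B$ over $A$ is the ring $D=B\cap\K(A)$, the
intersection being taken in $\K(B)$.
\end{defn}

Both rings contain $A$. If no central prime of $C$ lies over $\p$, then
$G_\p(C)=C$. Otherwise $G_\p(C)$ is the fibre product of $C$ and $k(\p)$ over
$\prod_\q k(\q)$. It is written $A^{s_c,\p}_C$ in \cite{Mo}. We keep the letter
$D$ for the birational gluing throughout.

\begin{lem}\label{restrict}
If $C$ is a ring between $A$ and $D$ and $\p\in\CSp A$, then
$G_\p(C)=C\cap G_\p(D)$.
\end{lem}

\begin{proof}
The extension $C\subset D$ is finite and birational. By Remark~\ref{basic} and
Proposition~\ref{lo}, the central primes of $C$ over $\p$ are exactly the
$\q\cap C$ with $\q\in\CSp D$ over $\p$. For $c\in C$, the inclusions
$k(\p)\subset k(\q\cap C)\subset k(\q)$ identify $c(\q\cap C)$ with $c(\q)$. So
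the two gluings impose the same condition on $c$.
\end{proof}

\subsection{Central seminormalization}

\begin{defn}
A ring $C$ between $A$ and $B$ is \emph{centrally subintegral} over $A$ if
$\CSp C\to\CSp A$ is bijective and $k(\q\cap A)=k(\q)$ for all $\q\in\CSp C$.
The \emph{central seminormalization} $A^{s_c,*}_B$ of $A$ in $B$ is the largest
such ring. If $A$ is the only such ring, then $A$ is \emph{centrally
seminormal} in $B$.
\end{defn}

The following is \cite[Thm.~5.34]{Mo} in our setting.

\begin{prop}\label{exist}
The ring $A^{s_c,*}_B$ exists. It equals $B$ if $A$ is not real. If $A$ is
real, then
$$A^{s_c,*}_B=\bigcap_{\p\in\CSp A}G_\p(D).$$
\end{prop}

\begin{proof}
If $A$ is not real, then $\CSp A$ and $\CSp B$ are empty by Remark~\ref{basic},
so $B$ is centrally subintegral over $A$.

Let $A$ be real, so that $(0)\in\CSp A$, and let $C$ be an intermediate ring.
By integrality, the only prime of $C$ over $(0)$ is $(0)$. Hence, if $C$ is
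centrally subintegral, then $\K(C)=\K(A)$ and $C\subset D$.

Now take any $C$ between $A$ and $D$. By Proposition~\ref{lo}, at least one
central prime $\q$ of $C$ lies over a given $\p\in\CSp A$. The equality
$G_\p(C)=C$ says that, for these $\q$, the maps $C\to k(\q)$ take their values
in $k(\p)$ and coincide. Equivalently, there is only one such $\q$, and
$k(\q)=k(\p)$. So $C$ is centrally subintegral if and only if $G_\p(C)=C$ for
all $\p\in\CSp A$. By Lemma~\ref{restrict}, this means that
$C\subset\bigcap_\p G_\p(D)$.
\end{proof}

\section{The structural decomposition theorem}

\subsection{Central gluings and the tensor product}

Let $\iota_1,\iota_2:B\to B\otimes_AB$ be the morphisms $b\mapsto b\otimes1$
and $b\mapsto1\otimes b$. The map $\delta=\iota_1-\iota_2$ is $A$-linear and
vanishes on $A$.

\begin{defn}
A prime $P$ of $B\otimes_AB$ is \emph{bicentral} if $\iota_1^{-1}(P)$ and
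$\iota_2^{-1}(P)$ are central in $B$.
\end{defn}

A bicentral prime lies over a central prime of $A$, by Remark~\ref{basic}. Its
own residue field is not required to be real.

\begin{lem}\label{tensor}
Let $\p\in\CSp A$ and $b\in B$. Then $b\in G_\p(B)$ if and only if $\delta(b)$
belongs to every bicentral prime lying over $\p$.
\end{lem}

\begin{proof}
We may assume that some central prime of $B$ lies over $\p$, since otherwise
both conditions hold for every $b$.

Let $b\in G_\p(B)$, with common value $a(\p)/s(\p)$, where $a\in A$ and
$s\in A\setminus\p$. If $P$ is bicentral over $\p$, then $sb-a$ lies in both
$\iota_1^{-1}(P)$ and $\iota_2^{-1}(P)$. Thus $s\,\delta(b)=\delta(sb-a)\in P$,
and $\delta(b)\in P$ because $s\notin\p$.

Conversely, suppose that $\delta(b)$ lies in every bicentral prime over $\p$.
Let $\Omega$ be an algebraic closure of $k(\p)$, and let $H$ be the set of
$A$-algebra morphisms $B\to\Omega$ with central kernel. Each $\q\in\CSp B$ over
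$\p$ gives an element of $H$, through a $k(\p)$-embedding of the finite
extension $k(\q)$ into $\Omega$. For $\varphi,\psi\in H$, the kernel of
$$B\otimes_AB\to\Omega,\qquad x\otimes y\mapsto\varphi(x)\psi(y)$$
is a bicentral prime over $\p$, so $\varphi(b)=\psi(b)$. Call this common value
$\lambda$. The set $H$ is stable under composition with the
$k(\p)$-automorphisms of $\Omega$, so they all fix $\lambda$. Since the
characteristic is zero, $\lambda\in k(\p)$. The embeddings above now show that
$b(\q)=\lambda$ for every $\q\in\CSp B$ over $\p$.
\end{proof}

\begin{prop}\label{finite}
There are $\p_1,\dots,\p_n\in\CSp A$, with $n\geq0$, such that
$$\bigcap_{\p\in\CSp A}G_\p(B)=G_{\p_1}(B)\cap\dots\cap G_{\p_n}(B),$$
an empty intersection being the whole ring.
\end{prop}

\begin{proof}
Let $Z$ be the set of bicentral primes and $N=\bigcap_{P\in Z}P$. The ring
$B\otimes_AB$ is finite over $A$, hence noetherian. So the radical ideal $N$ is
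an irredundant finite intersection of primes $P_1\cap\dots\cap P_n$. Fix $i$,
and choose $f\notin P_i$ lying in $P_j$ for all $j\neq i$. Then
$$P_i=\{g\in B\otimes_AB\mid fg\in N\}=\bigcap_{P\in Z,\ f\notin P}P.$$
It follows that $\iota_1^{-1}(P_i)$ and $\iota_2^{-1}(P_i)$ are intersections
of central ideals, so $P_i\in Z$. Let $\p_i\in\CSp A$ be the prime below $P_i$.

If $b$ belongs to every $G_{\p_i}(B)$, then
$\delta(b)\in P_1\cap\dots\cap P_n=N$ by Lemma~\ref{tensor}. The same lemma
then gives $b\in G_\p(B)$ for all $\p\in\CSp A$.
\end{proof}

\begin{rem}
Multiplying by $f$ is the usual device for showing that the minimal primes of a
real or central ideal are real or central; see \cite[Lem.~4.1.5]{BCR} and
\cite[Prop.~3.12]{Mo}. For birational extensions of real domains,
Proposition~\ref{finite} is \cite[Cor.~6.30]{Mo}, where it is deduced from the
decomposition theorem.
\end{rem}

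\subsection{The decomposition}

We can now prove Theorems 6.23 and 6.25 of \cite{Mo} together.

\begin{thm}[Monnier]\label{main}
Let $A$ be a noetherian domain and $B$ a domain that is a finite extension of
$A$.
\begin{enumerate}
\item[1)] If $A$ is not real, then $A^{s_c,*}_B=B$.
\item[2)] If $A$ is real, there are $\p_1,\dots,\p_n\in\CSp A$, with $n\geq0$,
and a chain
$$A^{s_c,*}_B=B_{n+1}\subset\dots\subset B_1\subset B_0=B$$
in which $B_1$ is the birational gluing of $B$ over $A$ and
$B_{i+1}=G_{\p_i}(B_i)$ for $1\leq i\leq n$. The domains $B_1,\dots,B_{n+1}$
are real.
\end{enumerate}
In particular, if $A$ is centrally seminormal in $B$, then $A=B$ in the first
case and the chain ends at $A$ in the second.
\end{thm}

\begin{proof}
Assertion 1) is part of Proposition~\ref{exist}. For 2), let $\p_1,\dots,\p_n$
be given by Proposition~\ref{finite} for the extension $A\subset D$. Put
$B_1=D$ and $B_{i+1}=G_{\p_i}(B_i)$. These rings have fraction field $\K(A)$,
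so they are real. Lemma~\ref{restrict} gives $B_{i+1}=B_i\cap G_{\p_i}(D)$.
Therefore, by Proposition~\ref{exist},
\[
B_{n+1}=\bigcap_{i=1}^nG_{\p_i}(D)=\bigcap_{\p\in\CSp A}G_\p(D)=A^{s_c,*}_B.
\qedhere
\]
\end{proof}

\begin{rem}
In \cite[Thm.~6.23]{Mo} all the terms of the chain are called real. For $B_0=B$
this does not follow from the hypotheses, as $\R\subset\mathbb C$ shows. When
$B$ is real, its zero ideal is central and $B_1=G_{(0)}(B)$. Every step is then
an elementary central gluing, which gives \cite[Cors.~6.24 and 6.26]{Mo}.
\end{rem}

\subsection{The necessary gluings}

We end with a complement. Let $A$ be real and put $S=A^{s_c,*}_B$. We write
$\Ass_A(D/S)$ for the set of primes of $A$ of the form
$(S:b)=\{a\in A\mid ab\in S\}$ with $b\in D$. The argument below is that of the
first uniqueness theorem for primary decompositions.

\begin{cor}\label{ass}
The primes in $\Ass_A(D/S)$ are central. Successive gluings of $D$ over central
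primes $\p_1,\dots,\p_n$ of $A$ end at $S$ if and only if
$\Ass_A(D/S)\subset\{\p_1,\dots,\p_n\}$.
\end{cor}

\begin{proof}
Call a finite set $F\subset\CSp A$ sufficient if $S=\bigcap_{\p\in F}G_\p(D)$.
By Lemma~\ref{restrict}, the gluings end at $S$ exactly when
$\{\p_1,\dots,\p_n\}$ is sufficient. Sufficient sets exist by
Theorem~\ref{main}, and they stay sufficient when enlarged, by
Proposition~\ref{exist}. It remains to show that a minimal sufficient set $F$
equals $\Ass_A(D/S)$.

The ring $G_\p(D)$ is the kernel of the $A$-linear map from $D$ to the
$k(\p)$-vector space $(\prod_\q k(\q))/k(\p)$, where $\q$ runs over the central
primes of $D$ over $\p$. A nonzero vector of this space has annihilator $\p$ in
$A$. Hence, for $b\in D$,
$$(S:b)=\bigcap_{\p\in F,\ b\notin G_\p(D)}\p.$$
If this finite intersection is prime, it equals one of its terms, so
$\Ass_A(D/S)\subset F$. Conversely, let $\p\in F$. By minimality, some $b\in D$
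lies outside $G_\p(D)$ but inside the gluings over all the other members of
$F$. Then $(S:b)=\p$.
\end{proof}

The necessary primes can be nested. This is why, in Proposition~\ref{finite},
we take minimal primes in $B\otimes_AB$ rather than in $A$.

\begin{ex}
Let $B=\R[x,y]$ and
$$A=\{f\in B\mid f(0,y)=f(0,-y),\ f(0,0)=f(1,0)\},$$
which describes a Whitney umbrella with its pinch point attached to a smooth
point. Since $A$ contains $x^2-x$ and $y^2$, it is noetherian and $B$ is finite
over it. It also contains $xy$ and $xy^2$, so $D=B$. A polynomial in
$\sum\K(B)^2$ is nonnegative on $\R^2$, so the vanishing ideal of any subset of
$\R^2$ is central in $B$. Thus
$$\p=xB\cap A\ \subsetneq\ \m=(x,y)B\cap A$$
are central primes of $A$, with $k(\p)=\R(y^2)$ and $k(\m)=\R$.

A prime of $B$ over $\p$ contains $xy$ but not $y^2$. So it contains $x$, and
it equals $xB$ by incomparability. A prime over $\m$ contains $x^2-x$ and
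$y^2$, so the primes over $\m$ are $(x,y)$ and $(x-1,y)$. Therefore
$$G_\p(B)=\{f\mid f(0,y)=f(0,-y)\},\qquad G_\m(B)=\{f\mid f(0,0)=f(1,0)\}.$$
Their intersection is $A$, so $S=A$. Both gluings are needed, because
$x\in G_\p(B)\setminus A$ and $y\in G_\m(B)\setminus A$. Hence
$\Ass_A(B/A)=\{\p,\m\}$. The nesting disappears in $\R^2\times\R^2$: the pair
$((0,0),(1,0))$, glued over $\m$, is not on the line of pairs $((0,y),(0,-y))$,
glued over $\p$.
\end{ex}

\end{document}
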